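\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\pw}{\operatorname{pw}}
\newcommand{\cw}{\operatorname{cw}}
\newcommand{\eop}{\hfill$\Box$\smallskip}

\begin{document}

\title{The Treewidth and Cutwidth of\\ de Bruijn and Kautz Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The de Bruijn graph joins two $q$-ary words of length $n$ if one arises from the other by a shift. Its treewidth, pathwidth and cutwidth have been known only up to constant factors. We prove that the first two are asymptotic to $\frac{2}{e}q^n/n$ and the third to $\frac{2}{e}q^{n+1}/n$. The same constant $2/e$ is obtained for Kautz graphs, for the iterated line digraphs of every primitive regular digraph, and for the cutwidth of the shuffle-exchange graph.
\end{abstract}

\section{Introduction}

Let $X$ be a graph and $M$ a set of its vertices. We write $\partial(M)$ for the number of edges with exactly one end in $M$. The {\it cutwidth} $\cw(X)$ is the least $w$ for which the vertices can be ordered so that $\partial(M)\le w$ for every initial segment $M$.

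A {\it tree decomposition} of $X$ is a tree whose nodes carry sets of vertices, called bags. Each vertex must occur in a nonempty connected set of nodes, and the ends of each edge must occur together in some bag. The {\it treewidth} $\tw(X)$ is the least $w$ for which there is a decomposition with all bags of size at most $w+1$. The {\it pathwidth} $\pw(X)$ is defined likewise, with the tree required to be a path.

The {\it de Bruijn graph} $B(q,n)$ has the $q$-ary words of length $n$ as vertices. Each word of length $n+1$ is an edge, which joins its first $n$ letters to its last $n$ letters. This graph and its relatives, the Kautz and shuffle-exchange graphs, are classical interconnection networks \cite{Leighton}.

Barth {\it et al.} \cite{Barth} bounded the cutwidth of such networks by means of quotient graphs. Raspaud, S\'ykora and Vrt'o \cite{RSV} showed that $\cw(B(q,n))$ has order $q^{n+1}/n$, and Rolim {\it et al.} \cite{Rolim} found the orders of the edge and vertex bisection widths of de Bruijn and Kautz graphs. For fixed $q$, the treewidth and pathwidth have order $q^n/n$: the cutwidth bounds them from above, and the standard routing argument bounds them from below. For the cutwidth, routing gives the lower bound $(\frac12-o(1))q^{n+1}/n$. To our knowledge, none of the three leading constants has been determined, even for $q=2$.

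We determine all three. For all $q\ge2$ and $n\ge1$ we prove
$$
\tw(B(q,n))>\frac{2q^n}{e(n+2)}-1,
$$
$$
\cw(B(q,n))>\frac{2q^{n+1}}{e(n+1)}-2q
$$
(Theorem 1). One ordering of the vertices attains both bounds asymptotically (Theorem 2). These theorems cover a wider class that includes the Kautz graphs, and they also yield the cutwidth of the shuffle-exchange graph (Theorem 3).

The cutwidth constant cannot come from an isoperimetric inequality. Feldmann {\it et al.} \cite{Feldmann} bisected $B(2,n)$, for infinitely many $n$, with $(\ln2+o(1))2^{n+1}/n$ edges, and $\ln 2<2/e$. We show that sets of every size can be cut off this cheaply (Corollary 1). Our lower bound therefore uses the exponential rate at which walks survive inside a set, in place of the size of the set.

The counting scheme resembles Yekhanin's construction of fix-free codes \cite{Yekhanin}, whose notation we borrow. He sorts words into forms $\alpha\star\beta$ according to their two ends, proceeds one length at a time, and checks at each length that enough words remain unblocked. In our setting, $\alpha$ and $\beta$ name the parts of a vertex partition that contain the prefix and the suffix, and we block one of each pair of opposite forms. The resulting recurrence is the one-dimensional case of the local lemma, as in \cite{Shearer,LSS}. Its critical constant also appears in the bounds on word overlaps of Levenshtein \cite{Levenshtein} and Zakharov \cite{Zakharov}. The upper bound combines the cuts by required substrings of \cite{Feldmann}, the non-overlapping codes of \cite{Gilbert,Levenshtein}, and the device of ranking a word by its least factor \cite{Winnowing}.

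\section{New Lower Bounds for the Widths}

Fix a directed graph $G$ with $v$ vertices, loops and parallel edges allowed, in which every vertex has $q\ge2$ incoming and $q$ outgoing edges. We assume that $G$ is {\it primitive}, that is, strongly connected with cycle lengths of greatest common divisor $1$.

A {\it word} of length $t$ is a directed walk with $t$ edges, and these edges are its {\it letters}. The set of such words is denoted by $\Omega_t$, so $|\Omega_t|=vq^t$. Every word has $q$ one-letter extensions on each side. A {\it $j$-factor} of a word is a block of $j$ consecutive letters. The first such block is the {\it $j$-prefix} and the last is the {\it $j$-suffix}. The {\it density} of $M\subseteq\Omega_t$ is $\mu(M)=|M|/|\Omega_t|$.

For $n\ge1$, let $G_n$ be the graph with vertex set $\Omega_n$ in which each word of length $n+1$ is an edge from its $n$-prefix to its $n$-suffix. This is the $n$-th iterated line digraph of $G$. It has
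$$
N=vq^n
$$
vertices and $qN$ edges. If $v=1$, then $G_n=B(q,n)$. If $G$ is the complete loopless digraph on $q+1$ vertices, then $G_n$ is a Kautz graph.

Directions are ignored when widths are computed. The number of pairs of opposite edges in $G_n$ is bounded in terms of $G$, so passing to the underlying simple graph changes the cutwidth by $O(1)$ only. All constants in $O(\cdot)$ may depend on $G$.

Choose an integer $g\ge0$ and a real $c\ge1$ such that at most $cq^g/v$ words of length $g$ lead from any given vertex of $G$ to any given vertex. For $v=1$ we take $g=0$ and $c=1$. In general, the adjacency matrix of $G$ divided by $q$ is primitive and doubly stochastic. The entries of its powers thus tend to $1/v$ exponentially fast, and we may take
\begin{equation}\label{gc}
c=1+1/n,\qquad g=O(\log n).
\end{equation}

For $M\subseteq\Omega_n$, let $W_t(M)$ be the set of words of length $t$ all of whose $n$-factors lie in $M$. In particular, $W_t(M)=\Omega_t$ for $t<n$. The {\it survival rate} of $M$ is
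$$
\rho(M)=\limsup_{t\to\infty}\mu(W_t(M))^{1/t}.
$$
Note that $\rho(\emptyset)=0$ and $\rho(\Omega_n)=1$.

\smallskip
{\bf Lemma 1:}
\begin{enumerate}
\item[(a)] Let $Y\subseteq\Omega_i$ and $Y'\subseteq\Omega_j$. The words of length $i+g+j$ with $i$-prefix in $Y$ and $j$-suffix in $Y'$ have density at most $c\,\mu(Y)\mu(Y')$.
\item[(b)] If $M\subseteq\Omega_n$, then $\rho(M)^{n+g}\le c\,\mu(M)$.
\item[(c)] If $|M|=1$, then $\rho(M)\le 1/q$.
\end{enumerate}

{\bf Proof:} There are at most $|Y||Y'|cq^g/v$ words as in (a), and we divide by $vq^{i+g+j}$. By (a),
$$
\mu(W_{t+g+n}(M))\le c\,\mu(M)\,\mu(W_t(M)),
$$
and iteration gives (b). For (c), a word of length $t\ge n$ is determined by the sequence of its $n$-factors, so $|W_t(M)|\le1$. \eop

For $\ell\ge1$ define
$$
x_\ell=\frac{\ell}{\ell+1},\qquad \kappa_\ell=x_\ell^{\ell}(1-x_\ell).
$$
Then $\kappa_\ell$ is the maximum of $x^\ell(1-x)$ on $[0,1]$, and
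\begin{equation}\label{kappa}
\frac1{e(\ell+1)}<\kappa_\ell<\frac1{e\ell}.
\end{equation}
We call $M\subseteq\Omega_n$ {\it heavy} if $\rho(M)>x_{n+g}$, and {\it light} otherwise.

Suppose that $\Omega_n$ is partitioned into classes $M_0,\ldots,M_k$, some of which may be empty. A word of length $n+1$ has the {\it form} $\alpha\star\beta$ if its $n$-prefix is in $M_\alpha$ and its $n$-suffix is in $M_\beta$. It is {\it mixed} if $\alpha\ne\beta$.

\smallskip
{\bf Lemma 2:} If $M_1,\ldots,M_k$ are light and $M=M_1\cup\cdots\cup M_k$ is heavy, then the mixed words have density at least $2\kappa_{n+g}/c$.

{\bf Proof:} Write $\ell=n+g$ and $x=x_\ell$, and let $D$ be the density of the mixed words. Assume that $D<2\kappa_\ell/c$. We shall block at most half of the mixed words and estimate the number of remaining long words in two incompatible ways.

{\it Step 1: the blocked forms.} Let $d_0$ be the total density of the forms $\alpha\star0$ with $\alpha\ne0$. Equally many edges of $G_n$ enter and leave $M$, so the forms $0\star\beta$ with $\beta\ne0$ also have total density $d_0$. Let $d_+$ and $d_-$ be the total densities of the forms with $0<\alpha<\beta$ and with $0<\beta<\alpha$, respectively. Then
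$$
D=2d_0+d_++d_-.
$$
Reversing the numbering of $M_1,\ldots,M_k$ if necessary, we arrange that $d_+\le d_-$.

Let $F\subseteq\Omega_{n+1}$ consist of the words of the forms $\alpha\star0$ with $\alpha\ne0$ and $\alpha\star\beta$ with $0<\alpha<\beta$. Its density is $r=d_0+d_+\le D/2$. Thus $cr<x^\ell(1-x)$, and by continuity there is a number $y$ with
\begin{equation}\label{y}
x<y<\rho(M),\qquad cr\le y^\ell(1-y).
\end{equation}

{\it Step 2: many words avoid $F$.} The sequence $\mu(W_t(M))y^{-t}$ is unbounded. Hence there is an index $s\ge\ell$ at which it is at least as large as at all earlier indices.

Put $H_t=W_t(M)$ for $t\le s$. For $t>s$, let $H_t$ consist of the words of length $t$ whose $(t-1)$-prefix is in $H_{t-1}$ and whose $(n+1)$-suffix is not in $F$. The $j$-prefix of a word of $H_t$ lies in $H_j$. Since $F$ contains every edge leaving $M$, induction also gives $H_t\subseteq W_t(M)$.

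Write $h_t=\mu(H_t)$. We claim that for all $t\ge s$,
\begin{equation}\label{record}
h_ty^{-t}\ge h_jy^{-j}\qquad(0\le j\le t).
\end{equation}
For $t=s$ this is the choice of $s$. Let $t>s$ and assume (\ref{record}) for $t-1$. The one-letter extensions to the right of the words of $H_{t-1}$ have density $h_{t-1}$. Such an extension is missing from $H_t$ only if its $(n+1)$-suffix is in $F$. Its $(t-1-\ell)$-prefix is in $H_{t-1-\ell}$, and exactly $g$ letters lie between this prefix and that suffix. Lemma 1(a), the induction hypothesis and (\ref{y}) give in turn
\begin{align*}
h_t&\ge h_{t-1}-cr\,h_{t-1-\ell}\\
&\ge h_{t-1}(1-cr\,y^{-\ell})\ \ge\ y\,h_{t-1}.
\end{align*}
This proves (\ref{record}). Taking $j=0$, we get
\begin{equation}\label{many}
h_t\ge y^t\qquad(t\ge s).
\end{equation}

{\it Step 3: few words avoid $F$.} Let $t>s$ and $\mathbf w\in H_t$. For $s<i\le t$, let $\alpha_i$ be the index of the class containing the $n$-factor of $\mathbf w$ that ends at letter $i$. Since $H_t\subseteq W_t(M)$, each $\alpha_i$ is positive. The definition of $F$ now forces
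$$
\alpha_{s+1}\ge\alpha_{s+2}\ge\cdots\ge\alpha_t .
$$
Consequently
$$
\mathbf w=\mathbf w_0\,\mathbf w_k\mathbf w_{k-1}\cdots\mathbf w_1,
$$
where $\mathbf w_0$ has length $s$ and, for $\alpha\ge1$, the possibly empty block $\mathbf w_\alpha$ consists of the letters $i$ with $\alpha_i=\alpha$. Every $n$-factor of $\mathbf w_\alpha$ ends at one of these letters, and so belongs to $M_\alpha$.

Fix $z$ with $x<z<y$. The classes $M_1,\ldots,M_k$ are light, so there is a constant $K$ with $|W_j(M_\alpha)|\le K(qz)^j$ for all $j\ge0$ and $\alpha\ge1$. The lengths of the blocks can be chosen in at most $(t+1)^k$ ways. Therefore
$$
|H_t|\le|\Omega_s|\,(t+1)^kK^k(qz)^{t-s}.
$$
It follows that $\limsup h_t^{1/t}\le z<y$, which contradicts (\ref{many}). \eop

{\bf Theorem 1:} For every $n\ge1$,
\begin{align}
\cw(G_n)&\ge\frac{2\kappa_{n+g}}{c}\,qN-2q,\label{cwlow}\\
\tw(G_n)&\ge\frac{2\kappa_{n+g+1}}{c}\,N-1.\label{twlow}
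\end{align}

{\bf Proof:} In both parts we locate a place where light sets merge into a heavy one. For (\ref{cwlow}) these are sets of vertices, and for (\ref{twlow}) they are sets of edges.

{\bf Proof of (\ref{cwlow}):} Take any ordering of $\Omega_n$. The empty set is light and $\Omega_n$ is heavy. So there is a light initial segment $M_1$ that becomes heavy when the next vertex $\mathbf u$ is added. The set $M_2=\{\mathbf u\}$ is light by Lemma 1(c), because $1/q\le1/2\le x_{n+g}$. Let $M_0$ be the set of all other vertices.

Every mixed word is an edge that has exactly one end in $M_1$ or is incident with $\mathbf u$. Lemma 2 thus gives
$$
\partial(M_1)+2q\ge 2\kappa_{n+g}\,qN/c .
$$

{\bf Proof of (\ref{twlow}):} Write $\ell=n+g+1$. For a set $I$ of vertices of $G_n$, let $E(I)\subseteq\Omega_{n+1}$ be the set of edges with at least one end in $I$. We shall apply Lemma 2 with $n+1$ in place of $n$.

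Take any tree decomposition of $G_n$ and root it. Say that a vertex {\it occurs below} a node $\tau$ if it is in the bag of $\tau$ or of a descendant of $\tau$. Let $I_\tau$ be the set of vertices that occur in no bags other than these.

At the root, $E(I_\tau)=\Omega_{n+1}$ is heavy. Hence there is a node $\tau$, with children $\tau_1,\ldots,\tau_k$ ($k\ge0$), such that $E(I_\tau)$ is heavy and each $E(I_{\tau_i})$ is light. Let $S$ be the bag of $\tau$. Suppose, contrary to (\ref{twlow}), that
\begin{equation}\label{smallbag}
|S|/N<2\kappa_\ell/c .
\end{equation}
The definition of a tree decomposition has two immediate consequences.
\begin{enumerate}
\item[(i)] For every node $\sigma$, both ends of an edge of $E(I_\sigma)$ occur below $\sigma$.
\item[(ii)] A vertex that occurs below $\tau$ and is not in $S$ belongs to some $I_{\tau_i}$.
\end{enumerate}
Put $M_i=E(I_{\tau_i})$ for $1\le i\le k$. These are subsets of $E(I_\tau)$, and they are pairwise disjoint by (i). Let $M_{k+1}$ be the rest of $E(I_\tau)$, and let $M_0=\Omega_{n+1}\setminus E(I_\tau)$.

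By (i) and (ii), both ends of an edge of $M_{k+1}$ are in $S$. Hence $\mu(M_{k+1})\le|S|/N$. From Lemma 1(b) and (\ref{smallbag}),
$$
\rho(M_{k+1})^\ell\le c|S|/N<2\kappa_\ell\le x_\ell^\ell ,
$$
so $M_{k+1}$ is light too. By Lemma 2, the mixed words of length $n+2$ have density at least $2\kappa_\ell/c$.

A word of length $n+2$ is a pair of consecutive edges of $G_n$. They meet at the vertex $\mathbf u$ formed by its middle $n$ letters. Suppose that $\mathbf u\notin S$. If $\mathbf u$ occurs below $\tau$, then by (ii) both edges lie in the same class $M_i$. If it does not, then by (i) both lie in $M_0$. In either case the word is not mixed.

Each vertex is the middle of $q^2$ words of length $n+2$. The mixed words therefore have density at most $q^2|S|/(q^2N)=|S|/N$. This contradicts (\ref{smallbag}). \eop

With $g=0$, $c=1$ and (\ref{kappa}), Theorem 1 gives the two inequalities stated in the introduction.

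\section{Asymptotically Optimal Orderings}

{\bf Theorem 2:} As $n\to\infty$,
\begin{align*}
\tw(G_n),\ \pw(G_n)&=\left(\frac2e+O\Big(\frac{\log n}{n}\Big)\right)\frac{N}{n},\\
\cw(G_n)&=\left(\frac2e+O\Big(\frac{\log n}{n}\Big)\right)\frac{qN}{n}.
\end{align*}

{\bf Proof:} The lower bounds follow from Theorem 1, (\ref{gc}), (\ref{kappa}) and $\tw\le\pw$. For the upper bounds we construct a single ordering of $\Omega_n$. We assume throughout that $n$ is large.

{\it Step 1: markers.} Put
$$
m=\lceil3\log_qn\rceil,\qquad a=\lceil\log_q2m\rceil .
$$
A {\it marker} is a string of length $m$ over $\{0,\ldots,q-1\}$ of the shape $0^a1\mathbf b1$, where $\mathbf b$ has no $a$ consecutive zeros. A proportion at most $mq^{-a}\le1/2$ of all strings $\mathbf b$ is excluded. Hence the number $J$ of markers satisfies
\begin{equation}\label{J}
Jq^{-m}\ge\tfrac12q^{-a-2}\ge\frac1{4q^3m}.
\end{equation}

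Two occurrences of markers at different positions of a string cannot overlap. Otherwise the initial block $0^a$ of the later one would either lie inside the earlier one, which contains $0^a$ only at its start, or cover the final $1$ of the earlier one.

{\it Step 2: a chain of sets.} Label the $q$ edges leaving each vertex of $G$ with $0,\ldots,q-1$. Each string of length $t$ is then the label sequence of exactly $v$ words.

List the markers in any order and fix $j$ with $0\le j\le J$. Call a word {\it clean} if its label sequence contains none of the first $j$ markers. Let $f_t$ be the density of the clean words of length $t$, and put $\zeta=jq^{-m}$. We have $f_t=1$ for $t<m$. Since markers do not overlap,
$$
f_t=f_{t-1}-\zeta f_{t-m}\qquad(t\ge m).
$$
The sequence $f_t$ is nonincreasing, so $f_t\le(1-\zeta)f_{t-1}$ for $t\ge m$. It follows that
\begin{equation}\label{f}
f_t\le e^{-\zeta(t-m)}\qquad(t\ge0).
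\end{equation}
In particular, both $f_{n-1}-f_n$ and $f_n-f_{n+1}$ are at most
\begin{equation}\label{phi}
\varphi_j:=\zeta e^{-\zeta(n-2m)}\le\frac1{e(n-2m)} .
\end{equation}

Let $V_j$ be the set of clean words of length $n$. The edges leaving $V_j$ have density $f_n-f_{n+1}$, and equally many edges enter $V_j$. Thus
$$
\partial(V_j)\le2\varphi_j\,qN .
$$

For a set $I$ of vertices, let $\Gamma(I)$ be the set of vertices outside $I$ that have a neighbor in $I$. A word of $\Gamma(V_j)$ is not clean, but its $(n-1)$-prefix or its $(n-1)$-suffix is clean. Each of these two kinds of words has density $f_{n-1}-f_n$. Thus
$$
|\Gamma(V_j)|\le2\varphi_jN .
$$

{\it Step 3: the ordering.} We have $\Omega_n=V_0\supseteq V_1\supseteq\cdots\supseteq V_J$, and
$$
\mu(V_{j-1}\setminus V_j)\le nq^{-m}\le n^{-2}.
$$
By (\ref{J}) and (\ref{f}), also $\mu(V_J)\le n^{-2}$. Order $\Omega_n$ so that every $V_j$ is an initial segment. Each initial segment $I$ is then contained in some $V_j$ with $|V_j\setminus I|\le N/n^2$.

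Deleting one vertex from a set increases $\partial$ by at most $2q$ and $|\Gamma|$ by at most $1$. Hence
\begin{align}
\partial(I)&\le2\,(\varphi_j+n^{-2})\,qN,\label{cutI}\\
|\Gamma(I)|&\le(2\varphi_j+n^{-2})\,N.\label{GammaI}
\end{align}
Since $m=O(\log n)$, inequalities (\ref{phi}) and (\ref{cutI}) give the upper bound for the cutwidth.

Finally, let $\mathbf u_1,\ldots,\mathbf u_N$ be the ordering. As in \cite{Kinnersley}, consider the bags
$$
\{\mathbf u_i\}\cup\Gamma(\{\mathbf u_1,\ldots,\mathbf u_i\}),\qquad 1\le i\le N .
$$
Each vertex occurs in an interval of these bags, and an edge $\mathbf u_i\mathbf u_{i'}$ with $i\le i'$ lies in the $i$-th bag. So they form a path decomposition. Now (\ref{phi}) and (\ref{GammaI}) give the upper bound for the pathwidth, and with it for the treewidth. \eop

The next statement shows that the cutwidth exceeds, by a constant factor, every lower bound obtained from sets of one prescribed size.

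\smallskip
{\bf Corollary 1:} For each $i\le N$ there is a set $I$ of $i$ vertices of $G_n$ with
$$
\partial(I)\le(\ln2+o(1))\,qN/n,
$$
uniformly in $i$. Consequently, for large $n$, no ordering of $G_n$ has the property that each initial segment minimizes $\partial$ among the sets of its size.

{\bf Proof:} A set and its complement have the same value of $\partial$, so we may assume that $i\ge N/2$. Let $I$ be the initial segment of size $i$ in the ordering above, and let $V_j\supseteq I$ be as in Step 3. Then $f_n\ge1/2$, and (\ref{f}) gives $\zeta(n-2m)\le\ln2$. The function $ue^{-u}$ increases on $[0,1]$, so
$$
\varphi_j\le\frac{\ln2}{2(n-2m)} .
$$
The first claim now follows from (\ref{cutI}). The second follows from Theorem 2, since $\ln2<0.70$ and $2/e>0.73$. \eop

{\bf Remark:} Bound (\ref{cwlow}) is also asymptotically sharp when $n$ is fixed and $q$ grows:
$$
-2q\le\cw(B(q,n))-2\kappa_nq^{n+1}\le2nq^n .
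$$
For the right-hand inequality, order the words by their largest letter. The segment $\{0,\ldots,b-1\}^n$ has $\partial=2b^n(q-b)\le2\kappa_nq^{n+1}$, and two consecutive segments of this kind differ by at most $nq^{n-1}$ vertices.

\section{Cutwidth of the Shuffle-Exchange Graph}

For $\mathbf u\in\{0,1\}^n$, let $\sigma\mathbf u$ be obtained by moving the first letter of $\mathbf u$ to the end, and let $\mathbf u'$ be obtained by changing the last letter. The {\it shuffle-exchange graph} $SE_n$ has vertex set $\{0,1\}^n$. It has one shuffle edge from each $\mathbf u$ to $\sigma\mathbf u$, and one exchange edge for each unordered pair $\{\mathbf u,\mathbf u'\}$.

\smallskip
{\bf Theorem 3:} As $n\to\infty$,
$$
\cw(SE_n)=\left(\frac2e+O\Big(\frac{\log n}{n}\Big)\right)\frac{2^n}{n}.
$$

{\bf Proof:} By Theorem 2, it is enough to show that
$$
\tfrac12\cw(B(2,n))\le\cw(SE_n)\le\cw(B(2,n-1))+3 .
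$$

Let $M\subseteq\{0,1\}^n$. Put $\chi(\mathbf u,\mathbf w)=1$ if exactly one of $\mathbf u,\mathbf w$ is in $M$, and $\chi(\mathbf u,\mathbf w)=0$ otherwise. In $B(2,n)$ the two edges leaving $\mathbf u$ end at $\sigma\mathbf u$ and $(\sigma\mathbf u)'$. By the triangle inequality, the value of $\partial(M)$ in $B(2,n)$ is at most
$$
\sum_{\mathbf u}\Big(2\chi(\mathbf u,\sigma\mathbf u)+\chi\big(\sigma\mathbf u,(\sigma\mathbf u)'\big)\Big).
$$
This sum is twice the value of $\partial(M)$ in $SE_n$, which proves the left-hand inequality.

For the right-hand inequality, take an optimal ordering of $B(2,n-1)$ and replace each vertex $\mathbf w$ by the two consecutive vertices $\mathbf w0,\mathbf w1$. An initial segment of even size consists of all one-letter extensions to the right of an initial segment $I$ of $B(2,n-1)$. It cuts no exchange edge. It cuts the shuffle edge leaving $\mathbf u$ precisely when exactly one of the $(n-1)$-prefix and the $(n-1)$-suffix of $\mathbf u$ lies in $I$. So it cuts as many edges as $I$ does in $B(2,n-1)$. A segment of odd size cuts at most three more edges than the segment before it. \eop

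\end{document}
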